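\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Spatial extent of normal modes in a weakly disordered Klein-Gordon lattice:\\ Exact laws near the ordered limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the normal modes of a Klein-Gordon chain of $N$ oscillators with on-site disorder of width $D$, in the limit $D\to0$, $ND^2\to\infty$. We prove that the localization volume $V$ and the participation number $P$, in units of the localization length $\xi\propto D^{-2}$, converge jointly and with all moments to two explicit functionals of a four-dimensional Brownian bridge. The frequency window may be arbitrarily narrow, provided that it avoids the band edges and is not confined to the band-center anomaly. We obtain $\langle P\rangle\sim\zeta(3)\xi$, $\langle V^2\rangle\sim12\zeta(3)\xi^2$ and $\langle V^2/P\rangle\sim21\xi/2$. The ratio $\langle V\rangle/\langle P\rangle$, previously fitted as $2.6$, tends to a frequency-independent constant between $2.613$ and $2.956$, although $V$ and $P$ are not proportional mode by mode. We also prove the Gogolin-Kolokolov formula for the density correlator of the modes.
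\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Disorder can confine linear waves to a finite part of a medium. This effect, Anderson localization \cite{Anderson}, has been observed with light \cite{Schwartz} and with cold atoms \cite{Billy}. Nonlinearity couples the localized normal modes (NMs), and the way a wave packet then spreads depends on the number of partners with which a NM interacts \cite{FKS}. That number is estimated either by the localization volume $V$, which is built from the NM's second moment, or by the participation number $P$.

Krimer and Flach \cite{KF} found numerically that $V\approx3.3\xi$ at weak disorder, where $\xi$ is the localization length. Senyange \textit{et al.}~\cite{Senyange} considered a Klein-Gordon chain with disorder width $D$ and coupling $1/W$. For $W=4$ they fitted $\langle V\rangle\approx5.21/D^2$ and $\langle P\rangle\approx2.01/D^2$, so that $\langle V\rangle/\langle P\rangle\approx2.6$.

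Two related quantities have been computed by non-rigorous methods. Gogolin \cite{Gogolin} obtained the density correlator of a localized state, which fixes the mean second moment, and Kolokolov \cite{Kolokolov} derived it by functional integration. Fyodorov and Mirlin \cite{FM} obtained the distribution of $1/P$ in quasi-one-dimensional wires. Neither result determines $\langle V\rangle$ or the joint behavior of $V$ and $P$.

On the rigorous side, Rifkind and Vir\'ag \cite{RV} showed that, in chains of length comparable to $\xi$, the envelope of a NM is the exponential of a Brownian motion with drift. They conjectured the same for the infinite chain. Dumaz and Labb\'e established this shape for the continuum white-noise model \cite{DL1} and for a stochastic Dirac operator \cite{DL2}. In \cite{DL2} they conjecture that it reproduces Kolokolov's formula. They also announce a companion article, which we have not seen, deriving the Dirac operator as a weak-disorder limit of lattice models. We therefore claim no novelty for the shape itself. Convergence of the shape does not by itself give $\langle V\rangle$ or $\langle P\rangle$, because rare and very extended NMs could dominate these averages.

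Here we prove, for the finite lattice, that the joint distribution of $V/\xi$ and $P/\xi$ converges together with all its moments. We express the limit through a Brownian bridge and use this representation to compute a mixed moment of $V$ and $P$ and to bound $\langle V\rangle/\langle P\rangle$ from both sides. The $D^{-2}$ laws of \cite{Senyange} thus become theorems, with corrected prefactors. The same representation proves the Fyodorov-Mirlin and Gogolin-Kolokolov laws for the lattice, and gives the identification conjectured in \cite{DL2}.

Section~\ref{sec:model} introduces the model and its amplitude-phase description. In Sect.~\ref{sec:res} we state and prove the results and compare them with the published numerical values. Section~\ref{sec:sum} discusses their consequences and limitations.

\section{The weakly disordered Klein-Gordon model}
\label{sec:model}

The Hamiltonian of \cite{Senyange} is
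\begin{equation}
H_K=\sum_l\left[\frac{p_l^2}{2}+\epsilon_l\frac{q_l^2}{2}+\frac{(q_{l+1}-q_l)^2}{2W}\right],
\end{equation}
with fixed ends and $\epsilon_l=1+Dv_l$, where $v_1,\dots,v_N$ are independent and uniform on $[-1,1]$. Put $w=DW$ and $\lambda=W\omega^2-W-2$. A NM of frequency $\omega$ solves
\begin{equation}
\label{eq:eig}
\lambda A_l=wv_lA_l-A_{l-1}-A_{l+1},\qquad A_0=A_{N+1}=0 .
\end{equation}
For $|\lambda|<2$ we write $\lambda=-2\cos k$ with $0<k<\pi$, and define
\begin{equation}
\xi=\frac{24\sin^2k}{w^2}=\frac{6(4-\lambda^2)}{D^2W^2}.
\end{equation}
The $\nu$th NM, normalized by $\sum_lA_{\nu,l}^2=1$, has mean position $l_0=\sum_llA_{\nu,l}^2$, second moment $m_2=\sum_l(l-l_0)^2A_{\nu,l}^2$, and
\begin{equation}
V_\nu=\sqrt{12m_2}+1,\qquad P_\nu=\Big(\sum_lA_{\nu,l}^4\Big)^{-1}.
\end{equation}
With $\E$ the expectation, the average of a quantity $F$ over the NMs in an interval $J$ is $\langle F\rangle=\E\sum_{\lambda_\nu\in J}F_\nu\big/\E\sum_{\lambda_\nu\in J}1$.

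We fix $0<\lambda_*<2$, consider only $|\lambda|\le\lambda_*$, and take $w$ small. Positive constants $c,C$ may change from line to line. They depend on $\lambda_*$ and on fixed parameters such as the order of a moment, but not on $w$, $N$, $\lambda$ or an initial phase. The length $n_0=\lceil w^{-2}\rceil$ is comparable to $\xi$.

On the bond $l$, which joins sites $l-1$ and $l$, we use the Pr\"ufer variables $A_l=r_l\sin\theta_l$, $A_{l-1}=r_l\sin(\theta_l-k)$. For $z_l=r_le^{i\theta_l}$, Eq.~\eqref{eq:eig} becomes the area-preserving map
\begin{equation}
\label{eq:map}
z_{l+1}=e^{ik}\,(z_l+g_l\,\mathrm{Im}\,z_l),\qquad g_l=\frac{wv_l}{\sin k},\qquad \E g_l^2=\frac8\xi .
\end{equation}
Taylor expansion and differentiation give
\begin{align}
\ln(r_{l+1}^2/r_l^2)&=g_l\sin2\theta_l+\tfrac12g_l^2(\cos^22\theta_l-\cos2\theta_l)+O(w^3),\label{eq:r}\\
\theta_{l+1}-\theta_l-k&=-g_l\sin^2\theta_l+g_l^2\sin^3\theta_l\cos\theta_l+O(w^3),\label{eq:th}\\
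\frac{\partial\theta_{l+1}}{\partial\theta_l}&=\frac{r_l^2}{r_{l+1}^2},\qquad
\frac{\partial\theta_{l+1}}{\partial v_l}=-\frac{w}{\sin k}\,\frac{A_l^2}{r_{l+1}^2}.\label{eq:jac}
\end{align}
Read from right to left, a solution obeys the same map, with the same amplitude $r_l$ and with phase $\phi_l=k-\theta_l$ modulo $\pi$.

Finally, $r_l^2\sin^2k=A_l^2+A_{l-1}^2-2A_lA_{l-1}\cos k$, while Eq.~\eqref{eq:eig} gives $\sum_lA_lA_{l-1}=\cos k+O(w)$ for a normalized NM. Every such NM therefore satisfies
\begin{equation}
\label{eq:sumrule}
\sum_{l=1}^{N+1}r_{\nu,l}^2=2+O(w).
\end{equation}

\section{Analytical results}
\label{sec:res}

Let $\beta(u)$, $0\le u\le1$, be a standard Brownian bridge in $\mathbb{R}^4$ from $0$ to $0$. Define
\begin{equation}
R(u)=|\beta(u)|^2,\qquad x(u)=\int_{1/2}^u\frac{du'}{R(u')},\qquad \bar x=\int_0^1x(u)\,du,
\end{equation}
\begin{equation}
\label{eq:VP}
\cV=\Big[12\int_0^1(x(u)-\bar x)^2du\Big]^{1/2},\qquad
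\cP=\Big[\frac32\int_0^1R(u)\,du\Big]^{-1}.
\end{equation}
Here $u$ will be the fraction of a NM's norm lying to the left of the position $\xi x(u)$, and $R(u)/\xi$ will be the smoothed norm density there. We also set $\delta=|x(U)-x(U')|$, where $U,U'$ are uniform on $[0,1]$ and independent of each other and of $\beta$.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $w\to0$ and $Nw^2\to\infty$. Let $J\subset[-\lambda_*,\lambda_*]$ be an interval of length $|J|>0$, which may depend on $w$ and $N$, such that $w^{-2}\max_{\lambda\in J}|\lambda|\to\infty$. Let $F(\lambda,y,V,P)$ be continuous on $[-\lambda_*,\lambda_*]\times[0,1]\times(0,\infty)^2$, with $|F|$ bounded by a polynomial in $V^{\pm1}$ and $P^{\pm1}$. Then}
\begin{equation}
\label{eq:main}
\E\sum_{\lambda_\nu\in J}F\Big(\lambda_\nu,\frac{l_0}{N},\frac{V_\nu}{\xi_\nu},\frac{P_\nu}{\xi_\nu}\Big)
=N\int_J\frac{d\lambda}{\pi\sqrt{4-\lambda^2}}\int_0^1dy\;\E F(\lambda,y,\cV,\cP)+o(N|J|).
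\end{equation}
\textit{Moreover, $\big\langle\sum_{l,l'}A_l^2A_{l'}^2e^{-2\mu|l-l'|/\xi}\big\rangle\to\E e^{-2\mu\delta}$ for each $\mu>0$.}

\medskip
The case $F=1$ is the familiar arcsine law, i.e.~the `U'-shaped frequency distribution seen in \cite{Senyange}. The condition on $J$ allows windows containing the band center. It excludes only those confined to $|\lambda|=O(w^2)$, where the statistics are known to be anomalous \cite{KW,KY}.

\medskip\noindent\textbf{Theorem 2.} \textit{(a) One has $\E\cP^{-1}=1$ and, for $p>0$,}
\begin{equation}
\label{eq:Pmom}
\E\cP^p=\frac{2\,\Gamma(2p+2)\,\zeta(2p+1)}{12^p\,\Gamma(p)} .
\end{equation}
\textit{In particular $\E\cP=\zeta(3)$ and $\E\cP^2=5\zeta(5)/3$.}

\noindent\textit{(b) The variable $\delta$ has the probability density}
\begin{equation}
\label{eq:gog}
\rho(\delta)=\frac{\pi^2}{8}\int_0^\infty\eta(1+\eta^2)^2\,\frac{\sinh(\pi\eta/2)}{\cosh^3(\pi\eta/2)}\,e^{-(1+\eta^2)\delta/2}\,d\eta ,
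\end{equation}
\textit{and $\E\cV^2=12\zeta(3)$.}

\noindent\textit{(c) One has $\E(\cV^2/\cP)=21/2$.}

\noindent\textit{(d) The ratio $\cV/\cP$ is not almost surely constant, and}
\begin{equation}
\label{eq:bounds}
\frac{\pi}{\zeta(3)}<\frac{\E\cV}{\E\cP}<\sqrt{\frac{21}{2\zeta(3)}},\qquad
\sqrt{\pi^2-\frac{11}{4}}\le\E\frac{\cV}{\cP}\le\sqrt{\frac{21}{2}} .
\end{equation}

Part (a) is the Fyodorov-Mirlin law and part (b) is the Gogolin-Kolokolov formula. To our knowledge, (c) and (d) have not been obtained before, even heuristically. Steps 1--6 below prove Theorem 1, and Steps 7--10 prove Theorem 2. In Steps 1--3 the map \eqref{eq:map} starts from $r_0=1$ and an arbitrary $\theta_0$.

\step{1. Regularity of the phase.}
By \eqref{eq:r}, $\ln r_j^2$ is a martingale with increments $O(w)$ plus a drift $O(w^2)$ per step. The maximal Azuma-Hoeffding inequality gives, for fixed $L$ and $p$,
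\begin{equation}
\label{eq:local}
\E\max_{j\le Ln_0}\,(r_j^{p}+r_j^{-p})\le C .
\end{equation}
We claim that for $n\ge n_0$ the phase $\theta_n$ modulo $\pi$ has a density $f_n$ with
\begin{equation}
\label{eq:dens}
\sup f_n+\|f_n'\|_{L^2}\le C .
\end{equation}
The proof is an integration by parts in the disorder, a discrete form of the Malliavin calculus used for the continuum model in \cite{DL1}. By conditioning on $\theta_{n-n_0}$ it suffices to take $n=n_0$.

Define
\begin{equation}
\nabla=w\sum_{j<n}(1-v_j^2)\frac{\partial}{\partial v_j},\qquad S=2w\sum_{j<n}v_j .
\end{equation}
Since $1-v_j^2$ vanishes at $v_j=\pm1$, we have $\E\nabla G=\E(SG)$ for smooth $G$. All moments of $S$ are bounded. By \eqref{eq:jac},
\begin{equation}
\Omega:=-\nabla\theta_n=\frac{w^2}{\sin k}\sum_{j<n}(1-v_j^2)\frac{(\mathrm{Im}\,z_j)^2}{r_n^2}.
\end{equation}
Let $T_j$ be the real linear map $z_0\mapsto z_j$ and let $K=\max_{j\le n}\|T_j\|$. Applying \eqref{eq:local} to two orthogonal initial vectors bounds all moments of $K$. As $\det T_j=1$, we have $\|T_j^{-1}\|\le K$, hence $K^{-1}\le r_j\le K$ and $|\partial z_j/\partial v_i|\le CwK^3$. It follows that $|\nabla z_j|\le CK^3$ and $|\nabla\Omega|\le CK^8$.

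By \eqref{eq:th}, at least one of any two consecutive phases has $\sin^2\theta_j\ge c$. With $m=\lfloor n/2\rfloor$ and the independent variables $b_i=\min(1-v_{2i}^2,1-v_{2i+1}^2)$, this gives
\begin{equation}
\Omega\ge cK^{-4}\frac1m\sum_{i<m}b_i\ge cK^{-4}\prod_{i<m}b_i^{1/m}.
\end{equation}
For $m\ge2p$, Jensen's inequality gives $\E\prod_ib_i^{-p/m}\le(\E b_0^{-1/2})^{2p}<\infty$. So each fixed moment of $1/\Omega$ is bounded for small $w$, and $H=S/\Omega+\nabla\Omega/\Omega^2$ satisfies $\E H^2\le C$.

Now take $G=h(\theta_n)/(\Omega+\varepsilon)$, with $h$ smooth and $\pi$-periodic, and let $\varepsilon\downarrow0$. We obtain
\begin{equation}
\E h'(\theta_n)=-\E[h(\theta_n)H].
\end{equation}
Thus $|\E h'(\theta_n)|\le C\sup|h|$, so $\theta_n$ has a density of total variation at most $C$, which is therefore bounded. The Cauchy-Schwarz inequality then gives $|\E h'(\theta_n)|\le C\|h\|_{L^2}$, which proves \eqref{eq:dens}.

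\step{2. Growth of the amplitude.}
For $m=1,2$, Eq.~\eqref{eq:th} shows that $e^{2im\theta_{j+1}}-e^{2imk}e^{2im\theta_j}$ is a martingale difference of size $O(w)$ plus a term $O(w^2)$. Summing over $j$ and using Doob's inequality, we find
\begin{equation}
\label{eq:osc}
|1-e^{2imk}|\;\E\max_{n\le Ln_0}\Big|\sum_{j<n}e^{2im\theta_j}\Big|\le C_L .
\end{equation}
The prefactor equals $2\sin k$ for $m=1$ and $2|\lambda|\sin k$ for $m=2$.

By \eqref{eq:dens}, $\E\cos^22\theta_j\ge c$ for $j\ge n_0$. Equations \eqref{eq:r} and \eqref{eq:osc} with $m=1$ then give $\E\ln r_{Ln_0}^2\ge c(L-1)-C_Lw$, with $c$ independent of $L$. Fix an integer $L$ for which this is at least $1$ when $w$ is small. The inequality $e^{-\alpha y}\le1-\alpha y+\alpha^2y^2e^{|y|}$, valid for $0<\alpha\le1$, and \eqref{eq:local} show that $\E r_{Ln_0}^{-2\alpha}\le1-\alpha/2$ for a small fixed $\alpha$. This holds for every $\theta_0$, so the Markov property and \eqref{eq:local} yield
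\begin{equation}
\label{eq:growth}
\E r_n^{-2\alpha}\le Ce^{-cn/n_0},\qquad n\ge0 .
\end{equation}
Both \eqref{eq:dens} and \eqref{eq:growth} are valid at the band center too.

\step{3. Diffusion limit.}
Suppose that $w\to0$ and $|\lambda|/w^2\to\infty$. By \eqref{eq:osc}, the partial sums of $e^{2i\theta_j}$ and $e^{4i\theta_j}$ over $O(\xi)$ steps are $o(\xi)$ in probability. In the accumulated drifts and conditional variances of \eqref{eq:r} and \eqref{eq:th}, each trigonometric polynomial may therefore be replaced by its mean.

We use the martingale invariance principle \cite{EK}: martingales with uniformly vanishing jumps, whose accumulated conditional variances converge in probability to a linear function, converge to Brownian motion. As in \cite{KVV}, it gives
\begin{equation}
\label{eq:diff}
\ln r^2_{\lfloor x\xi\rfloor}\Rightarrow2B(x)+2x
\end{equation}
locally uniformly in $x\ge0$, with $B$ a standard Brownian motion. Likewise, $\theta_n-\theta_0-nk$ at $n=\lfloor L\xi\rfloor$ tends to a centered Gaussian of variance $3L$. Both limits hold along any sequence of initial phases, and hence uniformly in $\theta_0$.

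If $nw^2\to\infty$, conditioning on $\theta_{n-\lfloor L\xi\rfloor}$ gives $\limsup|\E e^{2im\theta_n}|\le e^{-6m^2L}$ for every $L$. Thus each Fourier coefficient of $f_n$ with $m\neq0$ tends to zero. By \eqref{eq:dens}, the coefficients with $|m|>M$ have absolute sum at most $CM^{-1/2}$. Consequently
\begin{equation}
\label{eq:unif}
\sup_\theta|f_n(\theta)-1/\pi|\to0 .
\end{equation}

\step{4. An exact formula for sums over NMs.}
We now glue solutions started from the two ends, following the idea of \cite{GMP,KS}. For fixed $\lambda$, the left solution starts from $\theta_1=k$, and its phase $\theta_l$ depends on $v_1,\dots,v_{l-1}$. The right solution starts from $\phi_{N+1}=k$, and $\phi_l$ depends on $v_l,\dots,v_N$. They join into a NM exactly when $\theta_l+\phi_l=k$ modulo $\pi$.

Call a bond \emph{interior} if $n_0<l\le N+1-n_0$. On such a bond the two phases have densities $f_l^-$ and $f_l^+$ obeying \eqref{eq:dens}. For a function $G\ge0$ of $\lambda$ and of the glued, normalized NM, define the measure
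\begin{equation}
\Pi_l[G]=\int_0^\pi f_l^-(\theta)f_l^+(k-\theta)\,\E[G\mid\theta_l=\theta,\ \phi_l=k-\theta]\,d\theta .
\end{equation}
Then
\begin{equation}
\label{eq:count}
\E\sum_{\lambda_\nu\in J}r_{\nu,l}^2\,G_\nu=\int_J\frac{\Pi_l[G]}{\sin k}\,d\lambda .
\end{equation}

To see this, fix all variables except $v_{l-1}$. Almost surely the two subchains on either side of site $l-1$ have no common eigenvalue, because they are independent and their eigenvalue distributions have no atoms. Then no NM vanishes at that site, and $d\lambda_\nu/dv_{l-1}=wA_{\nu,l-1}^2>0$. For all but finitely many $\lambda$, exactly one real value $v^*$ of $v_{l-1}$ makes $\lambda$ an eigenvalue. Changing variable from $v_{l-1}$ to $\lambda_\nu$ in each term turns the average over $v_{l-1}$ into
\begin{equation}
\int_J\mathbf{1}_{|v^*|\le1}\,\frac{r_l^2}{2wA_{l-1}^2}\,G\,d\lambda .
\end{equation}
By \eqref{eq:jac}, the factor multiplying $G$ is $1/\sin k$ times the conditional density of $\theta_l$, given $v_1,\dots,v_{l-2}$, at the point $k-\phi_l$. Averaging over the remaining variables proves \eqref{eq:count}.

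If $G$ depends only on the ratios $r_j/r_l$ with $j\le l$, then
\begin{equation}
\label{eq:marg}
\Pi_l[G]=\E[G\,f_l^+(k-\theta_l)]\le C\,\E G,
\end{equation}
where the expectations refer to the unconditioned left solution. The analogous bound holds on the right.

\step{5. Very extended and very narrow NMs are rare.}
For an interior bond and a small fixed $c_1>0$, put
\begin{equation}
K_l=\max_{|j-l|\le n_0}\max\Big(\frac{r_j}{r_l},\frac{r_l}{r_j}\Big),\qquad
\Lambda_l=\max_j\frac{r_j^2}{r_l^2}\,e^{c_1|j-l|/n_0}.
\end{equation}
We claim that, for each fixed $p$,
\begin{equation}
\label{eq:KL}
\Pi_l[K_l^p]\le C,\qquad\Pi_l[\Lambda_l^\alpha]\le C .
\end{equation}
The first bound follows from \eqref{eq:marg} and \eqref{eq:local}. For the second, divide the bonds $j\le l$ into blocks of length at most $n_0$, with right ends $b=l-in_0$, $i\ge0$. Write $r_j/r_l=(r_j/r_b)(r_b/r_l)$ and condition on the left solution up to $b$. By \eqref{eq:growth} and \eqref{eq:local}, the maximum of $(r_j/r_l)^{2\alpha}$ over block $i$ has mean at most $Ce^{-ci}$. If $\alpha c_1<c$, we can sum over the blocks and apply \eqref{eq:marg}. The bonds $j\ge l$ are treated in the same way.

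The sum rule \eqref{eq:sumrule} gives $n_0r_l^2\le CK_l^2$ for a normalized NM, so that
\begin{equation}
A_j^2\le Cn_0^{-1}K_l^2\Lambda_l\,e^{-c_1|j-l|/n_0}.
\end{equation}
Split the sum in $m_2\le\sum_j(j-l)^2A_j^2$ at $|j-l|=\ell:=(2n_0/c_1)\ln(K_l^2\Lambda_l)$. The inner part is at most $\ell^2$ and the outer part is at most $Cn_0^2$. Hence $V\le Cn_0[1+\ln(K_l^2\Lambda_l)]$, and \eqref{eq:KL} gives $\Pi_l[K_l^2e^{cV/n_0}]\le C$ for small $c$.

For any bond $j$, let $l(j)$ be the nearest interior bond. Then $r_j^2\le K_{l(j)}^2r_{l(j)}^2$ and $n_0r_j^2\le CK_{l(j)}^4$. Using $\sum_jA_j^2=1$ and Jensen's inequality, we get for $p\ge1$
\begin{equation}
e^{cV/n_0}\le\sum_jr_{l(j)}^2K_{l(j)}^2e^{cV/n_0},\qquad
\Big(\frac{n_0}{P}\Big)^p\le\sum_jA_j^2(n_0A_j^2)^p\le C\sum_jr_{l(j)}^2K_{l(j)}^{4p+2}.
\end{equation}
Equation \eqref{eq:count} now yields, for $N\ge2n_0$ and \emph{every} interval $J\subset[-\lambda_*,\lambda_*]$,
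\begin{equation}
\label{eq:tail}
\E\sum_{\lambda_\nu\in J}\Big[e^{cV_\nu/n_0}+(n_0/P_\nu)^p\Big]\le CN|J| .
\end{equation}
The same argument gives $\E\sum_{\lambda_\nu\in J}r_{\nu,j}^2\le C|J|$ on every bond $j$.

By Chebyshev's inequality, at least $3/4$ of the norm lies on at most $4\sqrt{m_2}+1$ sites. So $P\le\frac{16}{9}(4\sqrt{m_2}+1)\le3V$, and \eqref{eq:tail} controls all positive and negative moments of both $V/\xi$ and $P/\xi$.

\step{6. The limiting profile.}
Let $|\lambda|/w^2\to\infty$ and $w^2\min(l,N-l)\to\infty$, and put $n=\lfloor L\xi\rfloor$. For fixed disorder, $\theta_{l-n}\mapsto\theta_l$ is a diffeomorphism of the circle with derivative $r_{l-n}^2/r_l^2$. The corresponding statement holds on the right. Changing variables on both sides gives, for $G$ depending only on $z_j/r_l$ (up to a common sign) with $|j-l|\le n$,
\begin{equation}
\label{eq:tilt}
\Pi_l[G]=\int_0^\pi d\theta\;\E_\theta\Big[G\,\frac{r_l^2}{r_{l-n}^2}\,\frac{r_l^2}{r_{l+n}^2}\,f^-_{l-n}(\theta_{l-n})\,f^+_{l+n}(\phi_{l+n})\Big].
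\end{equation}
Under $\E_\theta$ the solution starts on bond $l$ with phase $\theta$ and is continued outward through independent, unconditioned disorder.

Both densities in \eqref{eq:tilt} tend uniformly to $1/\pi$ by \eqref{eq:unif}. The two outward amplitudes obey \eqref{eq:diff}, and the weights are uniformly integrable by \eqref{eq:local}. On each side the limiting weight is $e^{-2B(L)-2L}$. By the Cameron-Martin formula it changes the drift in \eqref{eq:diff} from $2$ to $-2$; this change of measure also appears in \cite{RV}. Therefore $\Pi_l[1]\to1/\pi$ and, under the normalized measure $\Pi_l$,
\begin{equation}
\ln\big(r^2_{l+\lfloor x\xi\rfloor}/r_l^2\big)\Rightarrow X(x)=2B(x)-2|x|
\end{equation}
locally uniformly, where $B$ is now two-sided.

The partial sums of $e^{2i\theta_j}$ and $e^{4i\theta_j}$ remain $o(\xi)$ in probability under this measure. Approximating the continuous envelope by step functions, we may thus replace $\sin^2\theta_j$ by $1/2$ and $\sin^4\theta_j$ by $3/8$ in sums over $|j-l|\le L\xi$. We obtain, jointly for $m=0,1,2$,
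\begin{equation}
\label{eq:sums}
\frac1\xi\sum_j\Big(\frac{j-l}{\xi}\Big)^m\frac{A_j^2}{r_l^2}\Rightarrow\frac12\int x^me^{X}dx,\qquad
\frac1\xi\sum_j\frac{A_j^4}{r_l^4}\Rightarrow\frac38\int e^{2X}dx .
\end{equation}
The cutoff $L$ has been removed here because the omitted terms are at most $C\Lambda_l^2e^{-cL}$ and $\Lambda_l$ is tight by \eqref{eq:KL}. The same reasoning shows that the rescaled norm distribution converges weakly, in law, to the one with density $e^X/\int e^X$.

To identify this density with $R$, we use Lamperti's time change and the following facts \cite{PY,RY}. A squared Bessel process of dimension $0$ started at $1$ is absorbed at zero at a time $\sigma$ with density $(2\sigma^2)^{-1}e^{-1/(2\sigma)}$. Given $\sigma$, it is a squared Bessel bridge of dimension $4$ from $1$ to $0$. The family of such bridges is preserved by Brownian scaling and by time reversal.

For $x>0$, the process $Z=e^X$ satisfies $dZ=2Z\,dB$. As a function of the accumulated norm $\int_0^xZ$, it is thus a squared Bessel process of dimension $0$, absorbed at $\sigma_+=\int_0^\infty Z$. The side $x<0$ gives an independent copy, absorbed at $\sigma_-$. Put
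\begin{equation}
u_0=\frac{\sigma_-}{\sigma_-+\sigma_+},\qquad y_0=\frac1{\sigma_-+\sigma_+}.
\end{equation}
Given $(u_0,y_0)$, the normalized density, viewed as a function of the norm fraction $u$, consists of two independent squared bridges of dimension $4$. One runs from $0$ to $y_0$ on $[0,u_0]$, and the other from $y_0$ to $0$ on $[u_0,1]$. Since $d\sigma_-d\sigma_+=y_0^{-3}du_0\,dy_0$, the pair $(u_0,y_0)$ has the density
\begin{equation}
\frac{y_0}{4u_0^2(1-u_0)^2}\exp\Big[-\frac{y_0}{2u_0(1-u_0)}\Big].
\end{equation}
For each $u_0$ this is exactly the density of $|\beta(u_0)|^2$. Hence the normalized density, as a function of $u$, has the law of $R$, and $u_0$ is uniform and independent of it. As $dx=du/R$, Eq.~\eqref{eq:sums} gives $(V/\xi,P/\xi)\Rightarrow(\cV,\cP)$ and $(l_0-l)/N\to0$.

It remains to sum \eqref{eq:count} over $l$. First let $F$ be bounded. Discard the bonds within $\sqrt{Nn_0}$ of the ends, and the energies with $|\lambda|\le w(\max_J|\lambda|)^{1/2}$. The latter form a vanishing fraction of $J$, so by Step 5 the discarded contribution is $o(N|J|)$. On the remaining pairs $(l,\lambda)$ the convergence just proved holds along every sequence, and hence uniformly. By \eqref{eq:sumrule} each NM is counted with weight $2+O(w)$, which produces the density $1/(2\pi\sin k)$ in \eqref{eq:main}.

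The same argument applies to the bounded pair sum in Theorem 1. Finally, \eqref{eq:tail} provides the uniform integrability needed for $F$ of polynomial growth. Theorem 1 is proved.

\step{7. The participation number.}
Let $I=\int_0^1R\,du$. Then $\E I=2/3$, so $\E\cP^{-1}=1$. The classical formula $\E e^{-t^2I/2}=(t/\sinh t)^2$ gives, as in \cite{BPY},
\begin{equation}
\E I^{-p}=\frac{2^{1-p}}{\Gamma(p)}\int_0^\infty\frac{t^{2p+1}}{\sinh^2t}\,dt
=\frac{2^{1-3p}\,\Gamma(2p+2)\,\zeta(2p+1)}{\Gamma(p)} .
\end{equation}
Multiplying by $(2/3)^p$ proves Theorem 2(a).

\step{8. The density correlator.}
In the variable $s=\ln[u/(1-u)]$, the vector $\beta(u)/\sqrt{u(1-u)}$ is a stationary Ornstein-Uhlenbeck process with correlation $e^{-|s-s'|/2}$. Therefore
\begin{equation}
Y=\frac{R(u)}{2u(1-u)}
\end{equation}
is a stationary reversible diffusion in $s$, with generator $\mathcal{L}=y\partial_y^2+(2-y)\partial_y$ and invariant density $ye^{-y}$. We have $dx=ds/(2Y)$ and $\E Y^{-1}=1$.

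Let $\mu=\gamma(\gamma+1)$ with $\gamma>0$, and let $\Phi(t)=\E\exp(-\mu\int_0^tds/Y)$. In $L^2(ye^{-y}dy)$, the operator $\mathcal{L}-\mu/y$ has the complete orthogonal system of Laguerre eigenfunctions $y^\gamma L_n^{(1+2\gamma)}(y)$, with eigenvalues $-(n+\gamma)$. Their squared norms are $\Gamma(n+2+2\gamma)/n!$. Their inner products with $1$ are $\Gamma(2+\gamma)(\gamma)_n/n!$, where $(\gamma)_n$ is the rising factorial. The Feynman-Kac formula gives
\begin{equation}
\Phi(t)=\Gamma(2+\gamma)^2\sum_{n\ge0}\frac{(\gamma)_n^2\,e^{-(n+\gamma)t}}{n!\,\Gamma(n+2+2\gamma)} .
\end{equation}
Differentiating twice, we recognize the hypergeometric series of the Legendre function of the second kind:
\begin{equation}
\Phi''(t)=\mu^2\sum_{n\ge0}\frac{\Gamma(n+1+\gamma)^2\,e^{-(n+\gamma)t}}{n!\,\Gamma(n+2+2\gamma)}=2\mu^2e^t\,Q_\gamma(2e^t-1).
\end{equation}

Put $h(t)=t/(e^t-1)$. Differentiating $\int[1-u(s)]\,u(s+t)\,ds=t+h(t)$ twice shows that $|s(U)-s(U')|$ has density $2h''(t)$ on $t>0$. We integrate by parts twice, using $\Phi(0)=1$ and $\Phi'(0)=-\mu$, and set $y=2e^t-1$:
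\begin{equation}
\E e^{-2\mu\delta}=2\int_0^\infty\Phi\,h''\,dt=1-2\mu+4\mu^2\int_1^\infty Q_\gamma(y)\,\frac{\ln[(y+1)/2]}{y-1}\,dy .
\end{equation}
Insert the standard representation $Q_\gamma(y)=\int_{\operatorname{arccosh}y}^\infty e^{-(\gamma+1/2)\tau}(2\cosh\tau-2y)^{-1/2}d\tau$ and exchange the integrals. With $b=\sinh(\tau/2)$ and $y=1+2b^2z$, the inner integral becomes
\begin{equation}
\frac1{2b}\int_0^1\frac{\ln(1+b^2z)}{z\sqrt{1-z}}\,dz=\frac{(\operatorname{arcsinh}b)^2}{b}=\frac{\tau^2}{4\sinh(\tau/2)} .
\end{equation}
The first equality holds because the $z$-integral vanishes at $b=0$ and has $b$-derivative $4\operatorname{arcsinh}b/\sqrt{1+b^2}$. Integration over $\tau$ now gives
\begin{equation}
\label{eq:laplace}
\E e^{-2\mu\delta}=1-2\mu+4\mu^2\sum_{n\ge1}\frac1{(n+\gamma)^3}.
\end{equation}
Expanding at $\mu=0$ yields $\E\delta^2=2\zeta(3)$, so $\E\cV^2=6\,\E\delta^2=12\zeta(3)$.

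To invert \eqref{eq:laplace}, set $\psi(\eta)=\frac{\pi^2}{4}\sinh(\pi\eta/2)/\cosh^3(\pi\eta/2)$. The Fourier transform of $\cosh^{-2}$ and one integration by parts give $\int_0^\infty\psi(\eta)\sin(\eta\tau)\,d\eta=\tau^2/(2\sinh\tau)$. The Taylor coefficients of this identity, and its Laplace transform at $1+2\gamma$, give
\begin{equation}
\int_0^\infty\eta\psi\,d\eta=\int_0^\infty\eta^3\psi\,d\eta=\frac12,\qquad
\int_0^\infty\frac{\eta\psi\,d\eta}{1+\eta^2+4\mu}=\frac14\sum_{n\ge1}\frac1{(n+\gamma)^3}.
\end{equation}
The Laplace transform of \eqref{eq:gog} at $2\mu$ is
\begin{equation}
\int_0^\infty\eta\psi\Big[1+\eta^2-4\mu+\frac{16\mu^2}{1+\eta^2+4\mu}\Big]d\eta ,
\end{equation}
which therefore equals \eqref{eq:laplace}. This proves Theorem 2(b).

Since $u_0$ in Step 6 is uniform and independent of $R$, we have also shown that
\begin{equation}
\E\Big[e^{X(x)}\Big/\int e^{X}\Big]=\tfrac12\rho(|x|).
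\end{equation}
Up to the density of states $1/\pi$, the left side is the correlator of \cite{DL2} at $\kappa=1$. Its agreement with Kolokolov's formula is the identification conjectured there.

\step{9. The mixed moment.}
We now label $Y$ by $u$ and put $q_{ab}=a(1-b)/[b(1-a)]$ for $0<a<b<1$. Equation \eqref{eq:VP} can be written as
\begin{equation}
\label{eq:VY}
\cV^2=6\iint_{a<b}\frac{da\,db}{(1-a)\,b\,Y_aY_b},\qquad \frac1\cP=3\int_0^1u(1-u)Y_u\,du .
\end{equation}
With $q=q_{ab}$, Gaussian integration in $\mathbb{R}^4$ gives
\begin{equation}
\label{eq:cond}
\E[Y_b\mid Y_a=y]=2+q(y-2),\qquad \E[Y_b^{-1}\mid Y_a=y]=\frac{1-e^{-qy/(1-q)}}{qy}.
\end{equation}
By reversibility, the same formulas hold with $Y_a$ and $Y_b$ exchanged. In particular $\chi:=\E(Y_aY_b)^{-1}=-q^{-1}\ln(1-q)$. Conditioning on the middle one of the three points, we find
\begin{equation}
\E\frac{Y_u}{Y_aY_b}=
\begin{cases}
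2(1-q_{ua})\chi+q_{ua},&u<a,\\
(2-q_{au}-q_{ub})/(1-q),&a<u<b,\\
2(1-q_{bu})\chi+q_{bu},&u>b.
\end{cases}
\end{equation}
Integrated against $u(1-u)\,du$, the three ranges contribute, respectively,
\begin{equation}
\frac{a^2(\chi+1-a)}3,\qquad (b-a)\,b\,(1-a)-\frac{(b-a)^2(1-a+b)}3,\qquad\frac{(1-b)^2(\chi+b)}3 .
\end{equation}
We insert these in \eqref{eq:VY} and use the symmetry $(a,b)\mapsto(1-b,1-a)$:
\begin{equation}
\E\frac{\cV^2}{\cP}=18\iint_{a<b}\Big[-\frac23\,\frac{a\ln(1-q)}{1-b}+\frac23\,\frac{a^2-(b-a)^2}{b}+(b-a)\Big]da\,db .
\end{equation}
The second term integrates to $0$ and the third to $1/6$. For the first, $1-q=(b-a)/[b(1-a)]$ gives
\begin{equation}
-\int_0^b\frac{a\ln(1-q)}{1-b}\,da=-\frac{b+(1+b)\ln(1-b)}2 ,
\end{equation}
whose integral over $0<b<1$ is $5/8$. The total is $18(5/12+1/6)=21/2$, which proves Theorem 2(c).

\step{10. The relation between $V$ and $P$.}
If $\cV/\cP$ were constant, its square would equal both
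\begin{equation}
\frac{\E(\cV^2/\cP)}{\E\cP}=\frac{21}{2\zeta(3)}\approx8.735\qquad\text{and}\qquad
\frac{\E\cV^2}{\E\cP^2}=\frac{36\zeta(3)}{5\zeta(5)}\approx8.347 .
\end{equation}
So it is not constant, and the Cauchy-Schwarz inequality $(\E\cV)^2\le\E(\cV^2/\cP)\,\E\cP$ is strict. Similarly, $[\E(\cV/\cP)]^2\le\E(\cV^2/\cP)\,\E\cP^{-1}$. These are the upper bounds in \eqref{eq:bounds}.

For the lower bounds, note that $\cV=\sqrt{12}\,\|x-\bar x\|$ in $L^2(du)$, that $\E[x(u)-\bar x]=s/2$, and that $\int_0^1s^2du=\pi^2/3$. Convexity of the norm gives $\E\cV\ge\sqrt{12}\,\|s/2\|=\pi$. Equality would force $x-\bar x$ to be almost surely a multiple of $s$, i.e.~$Y$ to be constant in $s$. Hence $\E\cV>\pi$.

Next, \eqref{eq:cond} gives $\E(Y_a/Y_b)=\E(Y_b/Y_a)=2-q_{ab}$, and then \eqref{eq:VY} gives $\E(\cP Y_u)^{-1}=1-u(1-u)$. Therefore $\E[(x-\bar x)/\cP]=(s-u+1/2)/2$. Since $\int_0^1s\,(u-1/2)\,du=1/2$, convexity yields
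\begin{equation}
\Big(\E\frac\cV\cP\Big)^2\ge3\Big(\frac{\pi^2}3-1+\frac1{12}\Big)=\pi^2-\frac{11}4 .
\end{equation}
This completes the proof of Theorem 2.

\step{Comparison with the numerical fits.}
The averages in \cite{Senyange} are taken over NMs in the central third of the lattice and the middle third of the band, i.e.~$|\lambda|\le(2+w)/3$. Theorem 1 covers this choice, since the restriction on $l_0/N$ can be approximated from above and below by continuous functions. In the limit $k$ is uniform on $|\cos k|\le1/3$, so
\begin{equation}
\langle\xi\rangle\sim\frac{24}{D^2W^2}\Big[\frac12+\frac{\sqrt2}{9\arcsin(1/3)}\Big],\qquad
\langle P\rangle\sim\zeta(3)\langle\xi\rangle,\qquad\langle V\rangle\sim(\E\cV)\langle\xi\rangle .
\end{equation}
For $W=4$, the limits $a_p=\lim D^2\langle P\rangle$ and $a_v=\lim D^2\langle V\rangle$ thus exist and satisfy
\begin{equation}
\label{eq:final}
a_p=1.735\ldots,\qquad4.53<a_v<5.13,\qquad2.613<\frac{a_v}{a_p}<2.956 .
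\end{equation}

The fits of \cite{Senyange} were made over $0.02\le D\le0.5$. The fitted $a_p=2.01\pm0.05$ exceeds the limit by about $16\%$, and $a_v=5.21\pm0.09$ reaches the allowed interval only at the end of its error bar. The ratio $2.6$ lies strictly below the limiting one. The running average $V_\nu/P_\nu\approx2.8$ reported there for $D=0.1$ is compatible with $2.668<\E(\cV/\cP)<3.241$.

In the notation $\mathcal{W}=2w$, our bounds for a narrow central window that is much wider than the anomaly read $301<\lim\mathcal{W}^2\langle V\rangle<342$. They contain the estimate $330$ of \cite{KF}.

\section{Summary and discussion}
\label{sec:sum}

We have determined the joint statistics of the localization volume and the participation number of a Klein-Gordon chain close to its ordered limit. In units of $\xi$, the two quantities converge with all moments to the functionals \eqref{eq:VP}. The chain only needs to be much longer than $\xi$. The estimate \eqref{eq:tail} shows that NMs much wider than $\xi$ are exponentially rare, uniformly in the weak disorder.

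The limit of $\langle V\rangle/\langle P\rangle$ depends neither on $W$ nor on the admissible frequency window. It is a relation between averages only, since $V_\nu/P_\nu$ keeps fluctuating as $D\to0$. For root-mean-square values the ratio has the closed form
\begin{equation}
\sqrt{\frac{\langle V^2\rangle}{\langle P^2\rangle}}\to6\sqrt{\frac{\zeta(3)}{5\zeta(5)}}\approx2.889 .
\end{equation}

Some questions remain open. The constant $\E\cV$ is defined exactly by \eqref{eq:VP}, but we have only located it between $\pi$ and $\sqrt{21\zeta(3)/2}\approx3.553$. We have not estimated the rate of convergence, so the corrections at finite $D$ are not quantified. The limit law also does not cover the band edges or windows inside the band-center anomaly.

For the nonlinear chain, the spreading regimes are governed by the width $\Delta_K=2D+4/W$ of the spectrum and by the spacing $d=\Delta_K/\langle V\rangle$ \cite{FKS,Senyange}. For $W=4$, Eq.~\eqref{eq:final} shows that $d/D^2$ converges to a constant between $0.194$ and $0.221$.

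\end{document}
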